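# A short proof of Fraser's flatness obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser showed that a measure which gives large mass to cuboids of small volume cannot have good Fourier restriction, $L^p$-improving or Fourier decay properties. His principal decay bounds are deduced from the Stein–Tomas theorem and its extension to the Fourier spectrum. We prove all of these obstructions using only Parseval's identity and Hölder's inequality. The same calculation improves his bound $(d-\frac12)\theta$ for the Fourier spectrum of an arbitrarily flat measure to the sharp bound $(d-1)\theta$, answering a question in his paper.

## 1. The theorem

Throughout, $\mu$ is a non-zero finite compactly supported Borel measure on $\mathbb R^d$. A *cuboid* $Q$ is a closed rectangular box in any orientation, with sides $\delta_1\le\dots\le\delta_d$ and volume $|Q|$. When discussing $Q$, we use orthonormal coordinates along its axes, with origin at its centre. Implicit constants never depend on $Q$.

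Following Fraser [F], call $\mu$ **$\gamma$-flat** if there is a sequence of cuboids, the *witnesses*, along which
$$|Q|\to0\qquad\text{and}\qquad \mu(Q)\gtrsim|Q|^\gamma .$$
Call it **$(\gamma,\upsilon)$-flat** if the witnesses also satisfy $|Q|\gtrsim\delta_1^\upsilon$.

The *Frostman dimension* $\alpha$ of $\mu$ is the supremum of those $a\ge0$ for which
$$\mu(B(x,r))\lesssim r^a\qquad(x\in\mathbb R^d,\ r>0).\tag{1}$$
The *Fourier spectrum* at $\theta\in[0,1]$ is
$$\dim_F^\theta\mu=d\theta+\sup\big\{\sigma\in\mathbb R:\ |\xi|^{\sigma/2}\,\widehat\mu(\xi)\in L^{2/\theta}(\{|\xi|>1\})\big\},\tag{2}$$
where $2/0=\infty$. This is the definition in [F] after the substitution $s=d\theta+\sigma$. The value at $\theta=0$ is the Fourier dimension $\dim_F\mu$, and the value at $\theta=1$ is the Sobolev dimension.

Finally, $\mu$ is *$L^2$-flattening* if for each $\varepsilon>0$ there is $p>1$ with $\int_{|\xi|\le R}|\widehat\mu|^p\lesssim R^\varepsilon$ for $R\ge1$.

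The main result of [F] is the following framework of obstructions, which is stated there in several pieces.

**Theorem.** *In (a)–(e), let $\mu$ be $\gamma$-flat, and let $1\le p,q\le\infty$.*

**(a)** *If $\|\widehat{f\mu}\|_{q}\lesssim\|f\|_{L^p(\mu)}$ for all $f$, then $\frac1q\le\gamma\,(1-\frac1p)$.*

**(b)** *If $\|f*\mu\|_q\lesssim\|f\|_p$ for all $f$, then $\frac1p-\frac1q\le\gamma$.*

**(c)** *If $\gamma<1$, then $\alpha\le d-1+\gamma$, and for $\theta\in[0,1]$,*
$$\dim_F^\theta\mu\le\begin{cases}d\theta+(2\gamma-\theta)\dfrac{d-\alpha}{1-\gamma},&\theta\le2\gamma,\\[2mm] d\theta+(2\gamma-\theta),&\theta\ge2\gamma.\end{cases}$$
*In particular, $\dim_F\mu\le 2\gamma(d-\alpha)/(1-\gamma)$.*

**(d)** *If $\gamma<1$, then $\dim_F\mu\le2\gamma d$.*

**(e)** *If $\mu$ is $(\gamma,\upsilon)$-flat, then $\dim_F\mu\le2\upsilon\gamma$ under either of the following conditions:*

- *(i) $\delta_m\lesssim\delta_1$ along the witnesses, for some $m>\upsilon\gamma$;*
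- *(ii) $\gamma<1$, and $\int_{Q^c}\prod_j|x_j|^{-1}\,d\mu(x)\lesssim1$ along the witnesses, in the coordinates of $Q$.*

**(f)** *If $\mu(Q)/(\delta_1\cdots\delta_m)$ is unbounded over cuboids, then $\dim_F\mu\le2m$.*

**(g)** *If $\mu$ is $\gamma$-flat for every $\gamma>0$, then $\dim_F^\theta\mu\le(d-1)\theta$ for all $\theta$, and $\mu$ is not $L^2$-flattening.*

### Previous proofs

| Part | Statement in [F] | What the proof in [F] uses |
|---|---|---|
| (a), (b) | Thms 2.3, 2.7 | Test functions of Knapp and Oberlin [O] |
| (c), $\theta=0$ | Cor. 2.10 | Part (a) and the Stein–Tomas theorem for measures [Mo, Mi] |
| (c), $\theta\le2\gamma$ | Cor. 2.12 | Part (a) and the restriction theorem of Carnovale–Fraser–de Orellana [CFO] |
| (c), Frostman and Sobolev bounds | Thm 2.22 | Cube counting and the discrete formula for energy dimension |
| (d) | Cor. 2.11, for null support | Stein–Tomas and Mitsis's ball estimate [Mi] |
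| (e)(i), (f) | Thms 2.16–2.18 | Ball and density estimates for projections of $\mu$, uniform in the projection |
| (e)(ii) | Thm 2.19 | Averaging over part of the dual cuboid |
| (g) | Thm 2.21, with $d-\frac12$ in place of $d-1$ | Cor. 2.12, existence of Salem measures, concavity and convolution theorems for the spectrum, and a characterisation of $L^2$-flattening |

I know of no other proof of (c) or (g). For manifolds, Zhu [Z] showed that a smooth hypersurface of constant rank $r$ has Fourier dimension $r$. Denson [D] gave a simpler proof of this, and showed that non-degenerate curves in $\mathbb R^d$ have Fourier dimension $2/d$. Denson also bounds the mass of slabs directly from Fourier decay, but his slab lemma assumes a transversality condition on the support, which a general flat measure need not satisfy.

### What is new

The proof below uses no restriction theorem, interpolation, dyadic summation, projection, Salem measure or structural property of the spectrum. We split $\mu$ once into low and high frequencies and test it against one bump function. If (1) holds and $|\widehat\mu(\xi)|\lesssim|\xi|^{-\sigma/2}$ with $\sigma\ge0$, this gives
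$$\mu(Q)\lesssim|Q|R^{d-a}+R^{-\sigma/2}.$$
Choosing $R$ then yields the bound that [F] obtains from Stein–Tomas.

The second line of (c) for $2\gamma<\theta<1$, and the constant $d-1$ in (g), are new. They settle the question raised after Theorem 2.21 of [F]. Both lines of (c) are sharp (§3).

The ingredients are classical. Inequality (3) below is Esseen's [E], and splitting a measure by frequency is the idea behind Tomas's argument [T]. The proof of (d), (e)(i) and (f) is an anisotropic form of Mitsis's ball estimate. For (a), (b) and (e)(ii), I only shorten the existing arguments.

The applications in [F] verify flatness for particular measures and then quote the Theorem. In §4 I prove the first two listed in its abstract, on surfaces and curves, including their geometric input. I do not revisit the other applications.

## 2. Proof of the Theorem

Let $Q^*=\{\xi:|\xi_j|\le1/\delta_j\text{ for all }j\}$, so that $|Q^*|=2^d/|Q|$.

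**Lemma.** *With a constant depending only on $d$,*
$$\mu(Q)\lesssim|Q|\int_{Q^*}|\widehat\mu|.\tag{3}$$
*If (1) holds, then, uniformly in $R>0$,*
$$\mu(Q)\lesssim|Q|\,R^{d-a}+|Q|\int_{Q^*\cap\{|\xi|>R\}}|\widehat\mu|.\tag{4}$$

*Proof.* Fix a Schwartz function $\psi\ge\mathbf 1_{[-1/2,1/2]^d}$ with $\widehat\psi$ supported in $[-1,1]^d$. For example, take a large multiple of $|\widehat w|^2$, where $w\ge0$ is a smooth bump of small support. Put $\psi_Q(x)=\psi(x_1/\delta_1,\dots,x_d/\delta_d)$. Then
$$\psi_Q\ge\mathbf 1_Q,\qquad\int\psi_Q\lesssim|Q|,\qquad|\widehat{\psi_Q}|\lesssim|Q|\,\mathbf 1_{Q^*}.$$
For any bounded integrable $h$, Parseval's identity applied to $\mu-h\,dx$ gives
$$\mu(Q)\le\int\psi_Q\,d\mu\lesssim|Q|\,\|h\|_\infty+|Q|\int_{Q^*}|\widehat\mu-\widehat h|.$$

For (3), take $h=0$.

For (4), fix a Schwartz function $\phi$ with $0\le\widehat\phi\le1$ and $\widehat\phi=1$ on the unit ball, and take $h=R^d\phi(R\,\cdot)*\mu$. Then $|\widehat\mu-\widehat h|\le|\widehat\mu|\,\mathbf 1_{\{|\xi|>R\}}$. Every cube of side $1/R$ has mass $\lesssim R^{-a}$, so
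$$\|h\|_\infty\lesssim R^{d-a}\sum_{\ell\in\mathbb Z^d}\ \sup_{\ell+[0,1]^d}|\phi|\lesssim R^{d-a}.\qquad\square$$

Below, $Q$ runs through the witnesses unless stated otherwise. Since $|Q|\to0$, an inequality $|Q|^\gamma\lesssim|Q|^\kappa$ forces $\kappa\le\gamma$.

### Parts (a) and (b)

For (a), apply (3) to the measure $\mathbf 1_Q\mu$ and use Hölder's inequality:
$$\mu(Q)\lesssim|Q|^{1/q}\|\widehat{\mathbf 1_Q\mu}\|_q\lesssim|Q|^{1/q}\mu(Q)^{1/p}.$$
Hence $|Q|^{\gamma(1-1/p)}\lesssim|Q|^{1/q}$.

For (b), note that $\mathbf 1_{Q-Q}*\mu\ge\mu(Q)$ on $Q$. Hence
$$|Q|^{\gamma+1/q}\lesssim\|\mathbf 1_{Q-Q}*\mu\|_q\lesssim|Q|^{1/p}.$$

### Part (c)

Intersect each witness with a parallel cube of fixed size whose interior contains $\operatorname{supp}\mu$. This preserves its mass and does not increase its volume. We may therefore assume $\delta_d\lesssim1$, so that
$$|\xi|\lesssim1/\delta_1\lesssim1/|Q|\qquad(\xi\in Q^*).\tag{5}$$

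Let $a<d$ satisfy (1). If $R$ is a large multiple of $1/|Q|$, the integral in (4) vanishes. Thus $|Q|^\gamma\lesssim|Q|^{1-d+a}$, which proves $\alpha\le d-1+\gamma$.

Now let $\sigma$ belong to the set in (2), and choose
$$R=c\,|Q|^{-(1-\gamma)/(d-a)}.$$
The first term of (4) is then $c^{d-a}|Q|^\gamma$. For a small fixed $c>0$, it can be absorbed into the left side. Eventually $R>1$, and Hölder's inequality applied to the second term gives
$$|Q|^\gamma\lesssim|Q|\,|Q^*|^{1-\theta/2}\sup_{\xi\in Q^*,\,|\xi|>R}|\xi|^{-\sigma/2}\lesssim|Q|^{\theta/2}\cdot\begin{cases}R^{-\sigma/2},&\sigma\ge0,\\ |Q|^{\sigma/2},&\sigma<0,\end{cases}$$
where the second case uses (5). Comparing exponents,
$$\sigma\le(2\gamma-\theta)\frac{d-a}{1-\gamma}\quad\text{if }\sigma\ge0,\qquad\qquad\sigma\le2\gamma-\theta\quad\text{if }\sigma<0.$$

If $\theta\le2\gamma$, the first bound also holds trivially for negative $\sigma$, and we let $a\to\alpha$. If $\theta>2\gamma$, the first bound rules out $\sigma\ge0$, so the second applies. The two lines of (c) agree at $\theta=2\gamma$. This proves (c).

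### Part (g)

Letting $\gamma\to0$ in (c) gives $\dim_F^\theta\mu\le(d-1)\theta$.

Suppose $\int_{|\xi|\le R}|\widehat\mu|^p\lesssim R^{1/2}$ for some $p>1$. Then (3), (5) and Hölder's inequality give
$$\mu(Q)\lesssim\Big(|Q|\int_{Q^*}|\widehat\mu|^p\Big)^{1/p}\lesssim|Q|^{1/(2p)}.$$
This contradicts $\gamma$-flatness for $\gamma<1/(2p)$. So $\mu$ is not $L^2$-flattening.

### Parts (d), (e)(i) and (f)

These are three cases of one estimate. For $t_1,\dots,t_d\in[0,1]$,
$$\dim_F\mu>2\sum_jt_j\quad\Longrightarrow\quad\mu(Q)\lesssim\prod_j\delta_j^{t_j}\ \text{ for every cuboid }Q.\tag{6}$$
Indeed, the hypothesis gives $|\widehat\mu(\xi)|\lesssim\prod_j(1+|\xi_j|)^{-t_j-\varepsilon}$ for some $\varepsilon>0$. So (3) bounds $\mu(Q)$ by a product of factors of the form
$$\delta\int_{|u|\le1/\delta}(1+|u|)^{-t-\varepsilon}\,du\lesssim\delta^t .$$
To check this last inequality for $\delta\le1$, use $\delta^{1-t}\le2(1+|u|)^{t-1}$ on the range of integration. For $\delta>1$, the left side is at most $2$. This proves (6).

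The conclusion of (6) fails, and hence $\dim_F\mu\le2\sum_j t_j$, for each of the following choices. Unlisted exponents are zero.

- For (d), take $t_1=\dots=t_d=t\in(\gamma,1)$, and let $t\to\gamma$.
- For (e)(i), take $t_1=\dots=t_m=t\in(\upsilon\gamma/m,1)$. Here $\mu(Q)\gtrsim\delta_1^{\upsilon\gamma}$, while $\prod_j\delta_j^{t_j}\lesssim\delta_1^{mt}$ and $\delta_1\to0$. Let $t\to\upsilon\gamma/m$.
- For (f), take $t_1=\dots=t_m=1$.

### Part (e)(ii)

Let $\widehat g$ be a smooth probability density supported in $[\frac1{6d},\frac1{3d}]^d$, and put $g_Q(x)=g(x_1/\delta_1,\dots,x_d/\delta_d)$. Then:

- $\operatorname{Re}g_Q\ge\cos(\pi/3)=\frac12$ on $Q$;
- $\widehat{g_Q}$ is a probability density supported where $|\xi|\gtrsim1/\delta_1$;
- $|g_Q(x)|\lesssim|Q|\prod_j|x_j|^{-1}$, because $g$ is Schwartz.

Thus, for $0<s<\dim_F\mu$,
$$\tfrac12\mu(Q)\le\Big|\int g_Q\,d\mu\Big|+\int_{Q^c}|g_Q|\,d\mu\lesssim\delta_1^{s/2}+|Q|.$$
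Since $\gamma<1$, the last term can be absorbed into the left side. Hence $\delta_1^{\upsilon\gamma}\lesssim\delta_1^{s/2}$, and $s\le2\upsilon\gamma$.

This completes the proof of the Theorem. $\blacksquare$

## 3. Sharpness of (c) and (g)

For $0<\gamma<1$, let $d\nu=x^{\gamma-1}\mathbf 1_{(0,1)}(x)\,dx$. For $\gamma=0$, let $\nu$ be the point mass at $0$. In both cases $|\widehat\nu(u)|\lesssim(1+|u|)^{-\gamma}$; for $\gamma>0$, split the integral at $x=1/|u|$ and integrate by parts.

Let $\mu$ be the product of $\nu$ with a smooth compactly supported probability density on $\mathbb R^{d-1}$. Thin slabs about $\{x_1=0\}$ show that $\mu$ is $\gamma$-flat, and its Frostman dimension is $d-1+\gamma$. So both lines of (c) read
$$\dim_F^\theta\mu\le(d-1)\theta+2\gamma.$$
On the other hand, writing $\xi=(\xi_1,\xi')$, we have $|\widehat\mu(\xi)|\lesssim_N(1+|\xi_1|)^{-\gamma}(1+|\xi'|)^{-N}$ for every $N$. Hence every $\sigma<2\gamma-\theta$ belongs to the set in (2), and equality holds for all $\theta\in[0,1]$.

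## 4. Surfaces and curves

### Surface measure

Let $X\subset\mathbb R^d$ be a $C^2$ submanifold of dimension $n<d$. Its *rank* at a point is the rank of the differential of its Gauss map, that is, $n$ minus the nullity of the second fundamental form. For a hypersurface, this is the number of non-zero principal curvatures. The *ambient rank* at $x$ is the upper limit of the rank at $x'$ as $x'\to x$.

**Corollary 1** ([F, Theorem 4.3]). *Let $X$ be bounded with finite surface measure $\mu$, and let $r$ be the ambient rank at any point. Then $\mu$ is $(\gamma,\upsilon)$-flat with*
$$\gamma=\frac r{r+2(d-n)},\qquad\upsilon=\frac r2+d-n.$$
*Hence (a) and (b) hold with this $\gamma$. Moreover,*
$$\dim_F^\theta\mu\le r+(n-r/2)\theta\qquad(0\le\theta\le\min\{2\gamma,1\}).$$
*In particular, $\dim_F\mu$ is at most the smallest ambient rank.*

In place of the lemma of Hartman cited in [F], we use the classical Legendre transform calculation (cf. [HN]).

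*Proof.* Near the given point the rank is at most $r$, and it attains the value $r$. By lower semicontinuity, it equals $r$ on a non-empty open set. Write a piece of that set as the graph of a $C^2$ map $f$ from a neighbourhood of $0\in\mathbb R^n$ to $\mathbb R^{d-n}$, with $f(0)=0$ and $Df(0)=0$.

The $C^1$ map $Df$ has constant rank $r$. By the rank theorem, there are local $C^1$ coordinates $u=u(y,z)$, with $(y,z)\in\mathbb R^r\times\mathbb R^{n-r}$ and $u(0,0)=0$, in which $Df(u)=P(y)$ depends only on $y$. The function $L=f(u)-P(y)u$ satisfies
$$\partial_zL=0,\qquad\partial_{y_i}L=-(\partial_{y_i}P)\,u.$$
So $L$, and with it $(\partial_{y_i}P)u$, is independent of $z$. In particular, $\partial_{y_i}P(0)\,u(0,z)=0$ for all $i$.

The matrices $\partial_{y_i}P(0)$ span all directional derivatives of $Df$ at $0$. Therefore $u(0,z)$ lies in the $(n-r)$-dimensional space
$$N=\{v:D^2f(0)(\cdot,v)=0\}.$$
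Also $Df$ and $f$ vanish at $u(0,z)$, because $P$ and $L$ vanish at $y=0$.

For $|y|\le\varepsilon$ and $z$ in a small fixed ball, Taylor's theorem now gives $\operatorname{dist}(u,N)\lesssim\varepsilon$ and $|f(u)|\lesssim\varepsilon^2$. Thus a piece of $X$ of area $\gtrsim\varepsilon^r$ lies in a cuboid with $n-r$ sides $\approx1$, $r$ sides $\approx\varepsilon$, and $d-n$ sides $\approx\varepsilon^2$. This is the claimed flatness.

If $X$ is compact, then $\alpha=n$. Since $(d-n)/(1-\gamma)=\upsilon$, part (c) gives
$$\dim_F^\theta\mu\le d\theta+(2\gamma-\theta)\upsilon=r+(n-r/2)\theta.$$
In general, apply this argument to $\chi\mu$, where $\chi\ge0$ is a smooth cutoff to the graph patch. That measure has Frostman dimension $n$. Its spectrum is at least that of $\mu$, by Young's inequality for $\widehat\chi*\widehat\mu$ and the bound $(1+|\xi|)^{\sigma/2}\le(1+|\eta|)^{\sigma/2}(1+|\xi-\eta|)^{|\sigma|/2}$. $\square$

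### Submanifolds of small dimension

List the non-zero multi-indices in $n$ variables as $\beta_1,\beta_2,\dots$ in order of non-decreasing degree, and put $H=|\beta_1|+\dots+|\beta_d|$.

**Corollary 2** (cf. [F, Corollaries 4.6 and 4.7]). *If $\mu$ is carried by a smooth $n$-dimensional submanifold of $\mathbb R^d$, with $n<d$, then $\mu$ is $(n/H)$-flat. Hence (c) applies with $\gamma=n/H$, and $\dim_F\mu\le2nd/H$. If $n=1$, then*
$$\dim_F\mu\le2/d.$$

For curves, this implies the bounds $4/(d+1)$ and $4/(d+2)$ of [F]. It is sharp by [D, Theorem 1.6]. The flatness assertion is essentially Gressman's [G]; we include its short proof.

*Proof.* Choose a smooth parametrised patch $\Phi([0,1]^n)$ of positive mass. For each small $\varepsilon$, pigeonholing gives a cube $I\subset[0,1]^n$ of side $\varepsilon$ with $\mu(\Phi(I))\gtrsim\varepsilon^n$. Fix $u\in I$.

Choose orthonormal vectors $e_d,e_{d-1},\dots,e_1$, in that order, with $e_j\perp\partial^{\beta_i}\Phi(u)$ for all $i<j$. By Taylor's theorem,
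$$|e_j\cdot(\Phi(v)-\Phi(u))|\lesssim\varepsilon^{|\beta_j|}\qquad(v\in I).$$
So $\Phi(I)$ lies in a cuboid of volume $\approx\varepsilon^H$. This proves flatness, and (d) gives $\dim_F\mu\le2nd/H$.

If $n=1$, this cuboid has mass $\gtrsim\varepsilon$ and shortest side $\approx\varepsilon^d$. Apply (6) with $t_1\in(1/d,1)$ and all other $t_j=0$, and let $t_1\to1/d$. $\square$
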